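# Deterministic error suppression to the $T_1$ limit with a worst-case optimal number of decoupling pulses

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum processors often fall far short of the performance their relaxation times allow, in large part because of dephasing and $ZZ$ crosstalk. Dynamical decoupling can remove these errors without extra circuit executions, but its pulses must fit a circuit whose idle periods are not aligned. We determine the worst-case cost of this task. On a device of maximum degree $\Delta$, at most $K+L\Delta$ interior pulses per idle cancel $K$ time moments of the dephasing and $L$ moments of every coupling, in any circuit and without changing its duration. The number is optimal, even on bipartite devices and with arbitrary single-qubit pulses. For quasi-static errors on the heavy-hexagon lattice, four pulses per idle always suffice and are sometimes necessary. The construction extends to $ZZ$-type entangling gates. With ideal control, it returns the ideal output with weight at least $\prod_q\exp(-T_q/2T_1^{(q)})$, where $T_q$ is the active time of qubit $q$, for quasi-static dephasing and crosstalk of any strength. All results are analytical.

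## I. Introduction

Gate-level error rates are poor predictors of how well a quantum algorithm runs, because errors that are correlated in space and time accumulate coherently. Mundada *et al.* [1] showed that a deterministic workflow can close much of this gap. They reported improvements above $1000\times$, and Bernstein–Vazirani success probabilities within a factor of order one of the estimate

$$
P=\prod_q \exp\!\left(-\frac{T_q}{2T_1^{(q)}}\right). \tag{1}
$$

The step of their workflow that addresses circuit-level errors is the embedding of dynamical decoupling (DD). They left its optimal form open, and the agreement with Eq. (1) was an empirical observation.

The strongest general embedding method we know is GraphDD, due to Coote *et al.* [2]. It exactly refocuses quasi-static dephasing and crosstalk on idle qubits, with two pulses per idle when the graph of overlapping idles is acyclic. Otherwise it splits some idles into a circuit-dependent number of parts, each with two pulses. Other constructions have a cost set by the chromatic number of the device [3–6], including the high-order sequences of Kim and Marvian [7]. These protect all qubits over a common interval.

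In this work we solve the worst-case embedding problem for arbitrary schedules and at every order of time dependence. We bound the pulses in every idle by a number independent of the circuit, and prove a matching lower bound. The lower bound shows that the cost of misaligned idles is set by the degree of the device, even when its chromatic number is two. We then include entangling gates and prove that Eq. (1) is a guaranteed floor on the success probability.

We borrow the graph of overlapping idles and its sequential traversal from Ref. [2], and the use of a fair-division theorem to choose pulse times from Ref. [7]. Our results hold in a stated model with ideal pulses. We report no experiments or simulations, and do not claim to exceed the hardware figures of Refs. [1,2].

We first describe the model, then the embedding workflow and its guarantees, and close with the limitations. Appendix A reviews earlier approaches, and Appendix B contains the proofs.

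## II. Background and context

### A. Scheduled circuits

A device is a graph $G=(V,E)$ with $n$ qubits and maximum degree $\Delta$. Its edges are the pairs that experience crosstalk. A circuit starts in $|0\cdots0\rangle$ at time $0$ and is measured at time $T$.

A *window* $w$ consists of a set of qubits $B_w$ and an open time interval $I_w$. Each qubit lies in at most one window at a time. Two distinct windows are in *contact* if their intervals intersect and an edge joins a qubit of one to a qubit of the other. We write $d_w$ for the number of qubits outside $B_w$ that are adjacent to it.

### B. Review of error sources

Dephasing and crosstalk are described by

$$
H_{\rm err}(t)=\sum_q \epsilon_q(t)Z_q+\sum_{uv\in E}J_{uv}(t)Z_uZ_v , \tag{2}
$$

with unknown real coefficients that may change from shot to shot. Relaxation is described by the Lindblad operators $\sqrt{\gamma_q}\,|0\rangle\langle1|_q$, where $\gamma_q=1/T_1^{(q)}$. We treat two settings.

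*Idle setting.* Each window is an idle period of one qubit. An error term acts only while all of its qubits are idle. Gates outside the windows are arbitrary and ideal. This is the model of Ref. [2], with relaxation added.

*Full-circuit setting.* The errors are always on. Single-qubit gates are instantaneous, and two-qubit gates are generated by $g(t)Z_uZ_v$ on an edge. This gate set is universal and includes CZ up to single-qubit rotations. During a gate on $uv$, the coupling on that edge counts as part of the calibrated $g(t)$.

In this setting the timeline of each qubit is tiled by three kinds of window:

- a *dormant* window before its first operation;
- idle windows;
- gate windows, with $B_w=\{u,v\}$.

Single-qubit gates occur at the boundaries of that qubit's windows.

In both settings, $W$ is the set of non-dormant windows and $C$ is the set of contacts involving at least one of them. The time $T_q$ is the total length of the windows in $W$ that contain $q$. In the full-circuit setting it runs from the first operation to the measurement, as in Ref. [1].

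### C. Refocusing conditions

A *pulse* in $w$ is an instantaneous $X$ on every qubit of $B_w$. It commutes with $Z_uZ_v$ in a gate window, so it leaves the gate intact, as in NMR refocusing [3,4]. The switching function $y_w(t)=\pm1$ starts at $+1$ and changes sign at each pulse. Dormant windows receive no pulses.

Pulses inside $I_w$ are *interior*. If their number is odd, a *closing* pulse at the end of the window restores the frame. It can be merged into a following single-qubit gate when there is one.

For integers $K,L\ge1$, an embedding is *$(K,L)$-refocusing* if

$$
\int_{I_w}t^j\,y_w\,dt=0\qquad(w\in W,\ 0\le j<K), \tag{3}
$$

$$
\int_{I_w\cap I_{w'}}t^j\,y_wy_{w'}\,dt=0\qquad(\{w,w'\}\in C,\ 0\le j<L). \tag{4}
$$

The quasi-static problem of Ref. [2] is the case $K=L=1$. Larger values also cancel drift, as in Uhrig decoupling [8].

## III. Automated workflow for decoupling embedding

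We use the following classical result.

**Hobby–Rice theorem [9].** *For any $r$ real integrable functions $f_1,\dots,f_r$ on an interval, there is a step function $y$ with values $\pm1$ and at most $r$ sign changes such that $\int f_iy\,dt=0$ for all $i$.*

The workflow needs only the schedule and the device graph.

1. *Order the windows.* Place the dormant windows first. Sort the others by start time, breaking ties arbitrarily.
2. *Collect the context.* For the current window $w$, list the earlier windows $w'$ in contact with it. Their pulses are already fixed.
3. *Place the pulses.* Choose $y_w$ by the Hobby–Rice theorem on $I_w$, orthogonal to $t^j$ for $j<K$ and to $t^jy_{w'}\mathbf 1_{I_{w'}}$ for each listed $w'$ and $j<L$.
4. *Restore the frame.* Add a closing pulse if needed, and move to the next window.

**Theorem 1 (embedding).** *In either setting, the workflow gives a $(K,L)$-refocusing embedding for every schedule. Each window $w$ receives at most $K+Ld_w$ interior pulses, and the total is at most $K|W|+L|C|$. For $K=L=1$ and fixed $\Delta$, the pulse times are found with $O(|W|)$ arithmetic operations after sorting.*

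The ordering gives the uniform bound. A long idle may overlap arbitrarily many windows, but at most one per neighboring qubit precedes it. The workflow also never needs to inspect a window that starts later than the current one.

On the heavy-hexagon lattice, every edge joins a qubit of degree at most three to one of degree at most two. Thus $d_w\le3$ for both idle and gate windows. **Four pulses per window, including the closing pulse, therefore cancel the quasi-static errors of any circuit on this lattice.**

## IV. Performance guarantees with deterministic error suppression

### A. Worst-case pulse count

For lower bounds we use the idle setting and allow each pulse to be any single-qubit unitary. Conditions (3) and (4) then take a vector form, given in Appendix B2. There we also show that they are necessary for first-order cancellation by any embedding chosen from the timing alone.

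Let $\Lambda_\Delta$ be the graph on $\{x\in\mathbb Z^\Delta:\sum_ix_i\in\{0,1\}\}$ with edges between $x$ and $x+e_i$. It is bipartite and $\Delta$-regular. The graph $\Lambda_2$ is the chain and $\Lambda_3$ is the honeycomb. Subdividing every edge of $\Lambda_3$ gives the heavy-hexagon lattice.

**Theorem 2 (optimality).** *Fix $K,L\ge1$, and let $G$ be a finite subgraph of $\Lambda_\Delta$ or of the heavy-hexagon lattice. For every $M\ge1$ there is a schedule with $|W|=M|V|$ and $|C|=(2M-1)|E|$ on which every $(K,L)$-refocusing embedding has at least $K|W|+L|C|$ interior pulses. In particular:*

*(a) For every $\Delta\ge1$, some schedule on a bipartite device of maximum degree $\Delta$ forces $K+L\Delta$ interior pulses in some idle.*

*(b) For $L=1$, on every heavy-hexagon patch with $|E|>|V|$, some schedule forces $K+3$ interior pulses in some idle.*

Both the total bound and the per-idle bound of Theorem 1 are therefore attained exactly. As a small example, take three qubits in a chain with $M=3$ and $K=L=1$. The nine idles need 19 pulses, so two pulses per idle cannot suffice, whatever method places them.

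| Device | Aligned idles | Arbitrary schedules |
|---|---|---|
| Chain | at most 2 | exactly 3 |
| Heavy hexagon or honeycomb | at most 2 | exactly 4 |
| Square lattice | at most 2 | 4 or 5 |
| Bipartite, maximum degree $\Delta$ | at most 2 | exactly $\Delta+1$ |

*Table I. Interior pulses needed in the worst idle for quasi-static errors, over all devices of each type. The aligned case is standard [3–5]. The square-lattice lower bound holds because that lattice contains the honeycomb as a subgraph.*

### B. Highly connected devices

The devices used for Theorem 2(a) have a number of qubits exponential in $\Delta$. For bipartite devices this is unavoidable.

**Theorem 3 (dense coupling).** *On any bipartite device with $n\ge2$ qubits, every idle schedule has a $(1,1)$-refocusing embedding with at most $48\lceil\log_2n\rceil\,|W|$ interior pulses. Over bipartite devices with $n$ qubits and degree at most $\Delta$, the worst-case average number of pulses needed per idle is $\Theta(\min\{\Delta,\log n\})$.*

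### C. Circuit-level performance

For any embedding, define the residual phases

$$
\int_{I_w}\Big(\epsilon_q+\frac{i\gamma_q}{4}\Big)y_w\,dt
\qquad\text{and}\qquad
\int_{I_w\cap I_{w'}}J_{uv}\,y_wy_{w'}\,dt . \tag{5}
$$

There is one of the first kind for each $w\in W$ and $q\in B_w$. There is one of the second kind for each contact in $C$ and each edge $uv$ joining its windows. Let $\Phi$ be the sum of their absolute values.

**Theorem 4 ($T_1$ limit).** *In either setting, let $|\psi\rangle$ be the ideal output. For each realization of the coefficients in Eq. (2), the actual output is*

$$
\rho=P\,|\tilde\psi\rangle\langle\tilde\psi|+\rho',\qquad \rho'\ge0,\qquad \|\tilde\psi-\psi\|\le e^{\Phi}-1,
$$

*with $P$ given by Eq. (1). Suppose the embedding is $(K,L)$-refocusing, each $\epsilon_q$ is a polynomial of degree below $K$ on each window, and each $J_{uv}$ is a polynomial of degree below $L$ on each overlap. Then $\Phi=0$, and*

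$$
\rho=P\,|\psi\rangle\langle\psi|+(1-P)\,\sigma \tag{6}
$$

*for some density matrix $\sigma$, whatever the size of the coefficients.*

Equation (6) survives averaging over shots. It holds because the pulses that cancel dephasing also cancel the distortion of the state between decay events. That effect is familiar for one qubit from measurement reversal [10].

For general smooth noise, a residual of the first kind in a $(K,L)$-refocused window of length $\tau$ is at most

$$
\frac{2\tau}{K!}\left(\frac{\tau}{4}\right)^{K}\max_{I_w}\big|\epsilon_q^{(K)}\big| . \tag{7}
$$

The same bound holds for the second kind, with $L$, $J_{uv}$ and the overlap in place of $K$, $\epsilon_q$ and the window. Each further order of dephasing suppression adds only one interior pulse to the bound of Theorem 1.

### D. Benchmark algorithms

Equation (6) gives the output distribution the form $p=Pp_{\rm ideal}+(1-P)p'$, where $p'$ is a probability distribution. This yields a guarantee for each benchmark family of Ref. [1].

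| Algorithm | Evaluation metric | Guarantee |
|---|---|---|
| Bernstein–Vazirani, Fourier transform | Success probability | at least $P$ |
| Grover search | $1-\big(\sum_x\sqrt{p(x)p_{\rm ideal}(x)}\big)^2$ | at most $1-P$ |
| QAOA, VQE | Error in an expectation value | at most $(1-P)$ times the observable's spectral width |
| Syndrome extraction | Agreement of measured and expected syndromes | probability at least $P$ |
| Quantum Volume | Heavy-output probability | at least $P$ times its ideal value |

*Table II. Consequences of Eq. (6), assuming ideal readout.*

## V. Discussion and outlook

Within the model, the approach to the $T_1$ estimate observed in Ref. [1] becomes a guarantee for every circuit. It needs no sampling overhead, no added duration and no knowledge of the error strengths. Relative to GraphDD, the workflow adds a circuit-independent bound for every idle, a proof of worst-case optimality, cancellation of drift to any order, and protection during entangling gates.

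Three limitations remain.

- *Ideal control.* Pulse width, pulse errors, gate miscalibration, leakage and readout errors lie outside the model. Cross-resonance gates, used on the hardware of Ref. [1], are covered only in the idle setting.
- *Worst-case optimality.* A particular schedule may need fewer pulses than Theorem 1 allows. We do not find the minimum for each instance.
- *The square lattice.* Its worst-case count is determined only to within one pulse.

Whether the bounded pulse count improves measured fidelity is a question for experiment.

## Appendix A: Summary of approaches to decoupling embedding

- *Graph coloring* [3–6]. Color classes receive orthogonal sign patterns. This is efficient for aligned idles, but the patterns generally lose orthogonality on partial overlaps.
- *Necklace splitting* [7]. Kim and Marvian cancel $K$ moments of general two-local noise with $O(\chi K)$ pulse events, where $\chi$ is the chromatic number. Their noise model is broader than ours, but all qubits share one interval. They also prove that $K$ moments require $K$ sign changes. Lemma 2 below is a localized, vector-valued form of that fact.
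- *Context-aware compiling* [11]. Seif *et al.* color each circuit layer and protect the spectators of gates. They remove crosstalk between two active gates by compensation, which requires its strength to be known.
- *GraphDD* [2]. An intermediate-value argument places two pulses against one earlier neighbor. This is the case $r=2$ of the Hobby–Rice theorem. A window with $d$ earlier neighbors costs $2d$ pulses if each part of the split window handles one neighbor. Step 3 needs at most $d+1$ interior pulses.

## Appendix B: Analysis of the error suppression modules

### 1. Embedding: proof of Theorem 1

Let $c_w$ be the number of earlier windows in contact with $w$. Step 3 involves $K+Lc_w$ integrable functions, so a suitable $y_w$ exists with at most that many sign changes. Replacing $y_w$ by $-y_w$ if necessary makes it start at $+1$.

This enforces Eq. (3) for $w$ and Eq. (4) for its earlier contacts. Each contact is handled once, by its later window. Hence the embedding is refocusing, and the total is at most $\sum_w(K+Lc_w)=K|W|+L|C|$.

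Let $a$ be the start time of $w$. An earlier window in contact with $w$ starts no later than $a$ and ends after $a$, so it contains all times just after $a$. It also contains one of the $d_w$ neighboring qubits. Each such qubit lies in at most one window at those times, so $c_w\le d_w$.

Now let $K=L=1$. The earlier contacts are found by storing the latest window on each qubit. The functions in step 3 are step functions, and the bound just proved shows that their jumps divide $I_w$ into a number of cells bounded in terms of $\Delta$.

Enumerate the assignments of $1+c_w$ ordered pulse times to these cells, allowing coincident times and times at the window ends. For each assignment, the orthogonality conditions are linear in the times. We obtain a bounded number of linear feasibility problems of bounded size, at least one of which is feasible. This proves the running time. ∎

For larger $K$ or $L$, the same enumeration gives polynomial systems whose size is independent of the circuit.

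If the schedule lies on a time grid of spacing $\delta$, round each window's pulses to the grid before processing the next window. Rounding $r$ pulses changes $y_w$ on a set of measure at most $r\delta/2$. Each $j=0$ integral in Eqs. (3) and (4) is then at most $r\delta$ in absolute value. Later windows are solved against the rounded pulses, so this bound does not grow along the circuit.

### 2. Lower bound: proof of Theorem 2

With arbitrary single-qubit pulses, $Z_q$ becomes $\mathbf y_w(t)\cdot\boldsymbol\sigma_q$ in the frame of the pulses. Here $\mathbf y_w$ is a step function whose values are unit vectors in $\mathbb R^3$. An uncounted closing pulse restores the frame. The refocusing conditions become

$$
\int_{I_w}t^j\,\mathbf y_w\,dt=0\quad(j<K),\qquad
\int_{I_w\cap I_{w'}}t^j\,\mathbf y_w\otimes\mathbf y_{w'}\,dt=0\quad(j<L). \tag{B1}
$$

For $X$ pulses these are Eqs. (3) and (4).

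**Lemma 1 (necessity).** *Suppose each idle is preceded by a gate. Suppose an embedding depends only on the timing and, for every choice of gates, cancels to first order all $\epsilon_q$ of degree below $K$ and all $J_{uv}$ of degree below $L$. Then Eq. (B1) holds.*

*Proof.* Choose Pauli gates so that the accumulated Pauli operators $S_w$ during the windows are independent and uniform. For $\epsilon_q(t)=t^j$, the first-order error is

$$
\sum_{w\text{ on }q}S_w(\mathbf m_w\cdot\boldsymbol\sigma_q)S_w,\qquad \mathbf m_w=\int_{I_w}t^j\mathbf y_w\,dt .
$$

It is traceless, so cancellation up to a global phase means that it vanishes. Average its squared Hilbert–Schmidt norm over the $S_w$. The cross terms vanish, because Pauli averaging annihilates traceless single-qubit operators. Hence $\sum_w|\mathbf m_w|^2=0$.

For $J_{uv}(t)=t^j$, the error is a sum over the contacts on $uv$. Two distinct contacts differ in at least one window, and averaging over that window's Pauli removes their cross term. Each contact's integral therefore vanishes. ∎

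Set $\mu=\max\{K,L\}$, $R=(2\mu)^{\mu+3}$ and $\eta=1/R$. The *core* of an interval is the open interval left after deleting a fraction $\eta$ of its length at each end.

**Lemma 2 (localization).** *Let $1\le m\le\mu$, and let $\mathbf f$ be a step function on an interval $I$ whose values are unit vectors. If $\int_It^j\mathbf f\,dt=0$ for all $j<m$, then $\mathbf f$ has at least $m$ jumps in the core of $I$.*

*Proof.* Rescale $I$ to $(0,1)$. Suppose the jumps in the core are $t_1<\dots<t_r$ with $r<m$, and put $t_0=0$ and $t_{r+1}=1$. Let $\tilde{\mathbf f}$ equal $\mathbf f$ on the core, extended without further jumps to the two margins.

Some gap satisfies $t_{k+1}-t_k\ge1/m$. Let $Q$ be the polynomial of degree at most $r+1\le m$ with $Q(t_i)=0$ for $i\le k$ and $Q(t_i)=1$ for $i>k$. Then $\int Q'\tilde{\mathbf f}\,dt$ is the value of $\tilde{\mathbf f}$ on $(t_k,t_{k+1})$, which is a unit vector. By hypothesis, $\int Q'\mathbf f\,dt=0$.

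A divided difference of $Q$ of order $j\ge1$ on consecutive nodes vanishes unless those nodes include both $t_k$ and $t_{k+1}$. In that case they span a length of at least $1/m$. By induction, its absolute value is at most $(2m)^j$. Newton's interpolation formula then gives, on $[0,1]$,

$$
|Q'|\le\sum_{j=1}^m j(2m)^j\le m^2(2m)^m .
$$

The functions $\mathbf f$ and $\tilde{\mathbf f}$ differ by at most $2$ on a set of measure at most $2\eta$. Therefore

$$
1=\Big|\int Q'(\tilde{\mathbf f}-\mathbf f)\,dt\Big|\le4\eta\,m^2(2m)^m=\eta\,(2m)^{m+2}<1,
$$

a contradiction. ∎

We now build a schedule in which no pulse can serve two conditions.

*Heights.* We need a bipartition $V=V_+\cup V_-$ and a function $h:V\to\mathbb R$ with two properties. For each edge $uv$ with $u\in V_+$, the number $\ell_{uv}=h(u)-h(v)$ is a power of $R$. At each vertex, these powers are distinct.

On $\Lambda_\Delta$, let $V_+$ be the points with coordinate sum $1$, and take $h(x)=\sum_iR^ix_i$. An edge in direction $i$ has $\ell=R^i$.

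On the heavy-hexagon lattice, let $V_+$ be the original vertices of $\Lambda_3$ and $V_-$ the edge midpoints. Put $\alpha=(1,R,R^2)$ and $\beta=(R,R^2,1)$. On $V_+$, define $h(x)=\sum_i(\beta_i-\alpha_i)x_i$. Give the midpoint between $x$ and $x+e_i$ the height $h(x)-\alpha_i$.

The two edges at this midpoint have $\ell=\alpha_i$ and $\ell=\beta_i$, which differ. An original vertex meets either the three values $\alpha_i$ or the three values $\beta_i$. Both properties hold, and they pass to subgraphs.

*Schedule.* Let $\ell_*$ be the largest $\ell_{uv}$ in $G$, and put $\Theta=2\max_V|h|+R\ell_*$. For $k=1,\dots,M$, assign the idles

$$
\begin{aligned}
u\in V_+:&\quad\big(2k\Theta-h(u),\ (2k+1)\Theta+h(u)\big),\\
v\in V_-:&\quad\big((2k+1)\Theta+h(v),\ (2k+2)\Theta-h(v)\big).
\end{aligned}
$$

Every idle, and every gap between consecutive idles of a qubit, has length at least $R\ell_*$.

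On an edge $uv$, the $k$th idle of $v$ meets only the $k$th idle of $u$ and, if $k<M$, the $(k+1)$th. This gives $2M-1$ contacts per edge. Each overlap has length $\ell_{uv}$ and lies at an end of both windows.

*Counting.* Fix a window $w$. Its overlaps have length at most $\ell_*\le\eta|I_w|$, so they avoid the core of $I_w$. Overlaps at opposite ends of $w$ are disjoint.

Two overlaps at the same end share an endpoint, and their lengths differ by a factor of at least $R$. The shorter therefore avoids the core of the longer. Thus the core of $I_w$ and the cores of all its overlaps are pairwise disjoint.

Apply Lemma 2 to $\mathbf y_w$ and to the unit vector $\mathbf y_w\otimes\mathbf y_{w'}\in\mathbb R^9$. Each window has at least $K$ pulses in its own core. Each contact has at least $L$ pulses, belonging to $w$ or $w'$, in the core of its overlap. By disjointness, no pulse is counted twice. The total is at least $K|W|+L|C|$, and the average per idle is at least

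$$
K+L\Big(1-\frac1{2M}\Big)\bar d,\qquad \bar d=\frac{2|E|}{|V|}. \tag{B2}
$$

*Part (a).* Take the vertices of $\Lambda_\Delta$ with $0\le x_i<N$ for $i<\Delta$. There are $2N^{\Delta-1}$ of them. There are $N^{\Delta-1}$ edges in direction $\Delta$ and $(N-1)N^{\Delta-2}$ in each other direction. Hence $\bar d=\Delta-(\Delta-1)/N$. For large $M$ and $N$, Eq. (B2) exceeds $K+L\Delta-1$, so some idle has at least $K+L\Delta$ pulses.

*Part (b).* Here $\bar d>2$. For $L=1$ and large $M$, Eq. (B2) exceeds $K+2$. ∎

The bound is stable under approximation. For $K=L=1$, the construction also works with $R=5$. An interval with no jump in its core then has $|\int\mathbf f\,dt|\ge(3/5-2/5)|I|$. Using fewer than $|W|+|C|$ pulses thus leaves some first-order error at no less than one fifth of its unprotected size.

### 3. Dense coupling: proof of Theorem 3

We combine a segment-tree decomposition [12] with Walsh patterns.

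Call the window endpoints *marks*. There are at most $2|W|$. Cut the time axis at every $n$th mark, producing *epochs* with at most $n-1$ interior marks each. There are at most $2|W|/n$ cuts, and each divides at most $n$ windows. The windows therefore fall into at most $3|W|$ pieces.

Make each epoch the root of a tree of intervals. If a node has $m\ge1$ interior marks, cut it at its three quarter points and at a median interior mark. It has at most five children, each with at most $\lfloor m/2\rfloor$ interior marks. A node without interior marks is a leaf. Non-leaf nodes occupy at most $\lceil\log_2n\rceil$ levels.

Each piece is the disjoint union of the maximal nodes it contains. Unless such a node is the root, its parent has an endpoint of the piece in its interior. There are at most two such parents per level, and each contributes at most four children. A piece thus consists of at most $8\lceil\log_2n\rceil$ nodes.

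On the four quarters of each node, use the pattern $\pm(+,+,-,-)$ for one side of the bipartition and $\pm(+,-,-,+)$ for the other. Choose the overall signs so that there is no jump between consecutive nodes of a window. Each node costs at most two pulses, for a total of at most $48\lceil\log_2n\rceil|W|$.

Every pattern has zero mean, which gives Eq. (3). For Eq. (4), take one node from each of two windows in contact. There are three cases:

- If the nodes are disjoint, they contribute zero.
- If they are equal, their patterns are orthogonal.
- Otherwise the smaller lies within one quarter of the larger. The larger pattern is constant there, and the smaller has zero mean.

Together with Theorem 1, this gives the upper bound $O(\min\{\Delta,\log n\})$.

For the lower bound, put $D=\min\{\Delta,\lfloor\log_2n\rfloor\}$ and take the patch of $\Lambda_D$ with $N=2$. It has $2^D\le n$ qubits and $\bar d=(D+1)/2$. Leave the remaining qubits uncoupled and without idles. Equation (B2) with $M=1$ gives an average of at least $1+(D+1)/4$. ∎

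### 4. Circuit-level performance: proof of Theorem 4

Expand the solution of the master equation in the number of decay events [13]. This gives

$$
\rho=U_0|0\cdots0\rangle\langle0\cdots0|U_0^\dagger+\rho',\qquad\rho'\ge0 .
$$

The operator $U_0$ contains the gates, the pulses and the evolution under $H_{\rm err}-\frac i2\sum_q\gamma_q|1\rangle\langle1|_q$.

Move to the frame of the pulses. This frame is trivial on a qubit at its window boundaries and outside its windows. On a gate window it is either the identity or $X_uX_v$. It therefore leaves every intended gate unchanged and is the identity at time $T$.

Since $|1\rangle\langle1|=(1-Z)/2$, a qubit $q$ in a window $w\in W$ contributes the generator

$$
-\frac{i\gamma_q}{4}+\Big(\epsilon_q+\frac{i\gamma_q}{4}\Big)y_wZ_q .
$$

An edge joining two windows in contact contributes $J_{uv}y_wy_{w'}Z_uZ_v$.

Each error term is diagonal. Throughout its window or overlap, only diagonal operations act on its qubits in this frame. It therefore commutes with the rest of the evolution on that interval and integrates to a single factor.

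Terms supported only on dormant qubits act on $|0\rangle$ and give a global phase. The scalar terms multiply to $\exp(-\sum_q\gamma_qT_q/4)=\sqrt P$.

Every remaining factor has the form $e^{-i\phi O}$, where $O$ is $Z_q$ or $Z_uZ_v$ and $\phi$ is a residual from Eq. (5). Up to a global phase, $U_0|0\cdots0\rangle=\sqrt P\,|\tilde\psi\rangle$, where $\tilde\psi$ is the output of the ideal circuit with these factors inserted.

We have $\|e^{-i\phi O}-1\|\le e^{|\phi|}-1$, and the intervening gates are unitary. Expanding the product gives

$$
\|\tilde\psi-\psi\|\le\prod_\phi e^{|\phi|}-1=e^\Phi-1 .
$$

For polynomial coefficients of the stated degrees, Eqs. (3) and (4) make every residual vanish. Taking the trace then gives $\operatorname{tr}\rho'=1-P$, which proves Eq. (6). ∎

To obtain Eq. (7), subtract from $\epsilon_q$ its interpolating polynomial at the $K$ Chebyshev nodes of $I_w$. By Eq. (3), this polynomial and the constant $i\gamma_q/4$ integrate to zero against $y_w$. The remainder is at most $2(\tau/4)^K\max|\epsilon_q^{(K)}|/K!$, and integration over the window gives the result. The bound for $J_{uv}$ follows in the same way from Eq. (4).
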